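# Sharp linearizations and Gaussian approximations for empirical tail dependence functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference on extremal dependence replaces the rank-based empirical stable tail dependence function by a sum of independent terms, and then by a Gaussian vector. We determine the accuracy of both approximations. First, we prove a finite-sample expansion that needs no smoothness. It lowers the factors $d^{3/2}$ and $d^2$ in the linearization theorems of Bücher, Choi, Effertz and Volgushev (2026) to $d$, and we show that the resulting bound is optimal jointly in the dimension $d$, the effective sample size $k$ and the confidence level. At a fixed point, $d$ can be replaced by the extremal coefficient, up to a logarithm. Second, we show that the Gaussian approximation error for many low-dimensional margins has worst-case order $\min\{k^{-1/4},(\gamma\sqrt k)^{-1}\}$, up to logarithms, where $1-\gamma$ is the largest squared correlation between two of the statistics. Thus the known rate $k^{-1/4}$ improves to $k^{-1/2}$ under a pairwise correlation gap. In contrast to sums of independent vectors, the gap cannot be dispensed with.

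*MSC:* Primary 62G20, 62G32; secondary 60F05.

*Keywords:* Bahadur–Kiefer remainder, Berry–Esseen bound, high-dimensional statistics, tail dependence.

## 1. Introduction

The stable tail dependence function (STDF) describes how the components of a random vector become large together. It is usually estimated from the ranks of the $k$ largest observations in each coordinate. This avoids modeling the margins, but the estimator is no longer a sum of independent terms.

For fixed dimension, the limit theory is classical (Drees and Huang, 1998; Einmahl, Krajina and Segers, 2012). For growing dimension, concentration bounds were obtained by Goix, Sabourin and Clémençon (2015) and Engelke, Lalancette and Volgushev (2021). The closest work is Bücher, Choi, Effertz and Volgushev (2026), henceforth BCEV, which builds on the copula results of Bücher and Pakzad (2024). Up to logarithms and bias, Theorems 3.1 and 3.3 of BCEV linearize the $d$-variate estimator with errors $d^{3/2}k^{-1/4}$ and $d^2k^{-1/4}$, under two different smoothness conditions. Their Theorem 4.1 approximates $p$ low-dimensional statistics by a Gaussian vector at the rate $\delta_n=\{\log^5(pn)/k\}^{1/4}$.

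Since then, Chernozhukov, Chetverikov, Kato and Koike (2026) and Lopes and Masini (2026) have proved nearly root-$n$ Gaussian approximations for sums with arbitrary covariance. These results alone do not improve $\delta_n$, because the linearization error is itself of order $k^{-1/4}$, as it is for sample quantiles (Bahadur, 1966; Kiefer, 1967). Portnoy (2012) overcame the analogous obstacle for regression quantiles with a fixed number of covariates.

We make two contributions. The first is an expansion for every STDF, whose error is governed by the extremal coefficient and the entropy of the evaluation set. Its worst case is linear in $d$ and is matched by a lower bound. The second is a Gaussian approximation at the rate $\delta_n^2/\gamma$, up to a power of $\log k$, where $\gamma$ is the pairwise correlation gap. A lower bound shows that the dependence on both $k$ and $\gamma$ is correct up to logarithms.

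The expansion treats the region cut out by the marginal order statistics as a stopping set, in the spirit of Kurtz (1980) and Zuyev (1999). The Gaussian approximation reveals the sample in blocks of geometrically decreasing size and exploits the conditional centering of the remainder at each scale. Smoothing by the unrevealed observations, combined with a boundary recursion, follows Lopes (2022) and Kuchibhotla and Rinaldo (2020). Our geometric estimates adapt arguments of Nazarov, of Fang, Koike, Liu and Zhao (2023), and of Chernozhukov et al. (2026).

Section 2 fixes the setting. Sections 3 and 4 state the results, and Section 5 gives two applications. Appendix A contains the proofs and Appendix B the auxiliary results.

### 1.1. Notation

We write $[d]=\{1,\dots,d\}$, and $e_j$ is the $j$th unit vector. Inequalities, $\wedge$ and $\vee$ act coordinatewise. The set $A^{\oplus\varepsilon}$ consists of the points of $[0,\infty)^d$ within $\|\cdot\|_\infty$-distance $\varepsilon$ of $A$. We put $d_K(S,G)=\sup_b|\mathbb P(S\le b)-\mathbb P(G\le b)|$. Unless stated otherwise, $c,C$ are positive universal constants that may change between occurrences.

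## 2. Tail dependence functions and their estimators

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$, $d\ge2$, with continuous marginal distribution functions $F_j$ and STDF
$$L(x)=\lim_{t\downarrow0}t^{-1}\mathbb P\big(\exists j:\ F_j(X_{1j})>1-tx_j\big).$$
There are $Z_j\ge0$ with $\mathbb EZ_j=1$ and $L(x)=\mathbb E\max_jx_jZ_j$ (de Haan and Ferreira, 2006, Chapter 6). Hence $L$ is monotone, convex and submodular, and the extremal coefficient $L(\mathbf 1)$ lies in $[1,d]$. We set
$$\partial_jL(x)=\mathbb E\big[Z_j\,1\big(x_jZ_j>\max\nolimits_{j'\ne j}x_{j'}Z_{j'}\big)\big],$$
which is the left partial derivative when $x_j>0$. For $y\ge0$,
$$0\le\partial_jL\le1,\qquad \nabla L(x)\cdot y\le L(y),\qquad L(x+y)-L(x)\le L(y).\tag{2.1}$$

Fix $k\in[n]$, and let $R_{ij}$ be the rank of $X_{ij}$ in column $j$. The empirical STDF and its error process are
$$\widehat L_n(x)=\frac1k\sum_{i=1}^n1(\exists j:\ R_{ij}>n+1-kx_j),\qquad \mathbb L_n=\sqrt k(\widehat L_n-L).$$
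The variables $U_{ij}=(n/k)\{1-F_j(X_{ij})\}$ are uniform on $[0,n/k]$. We say that $y$ *covers* row $i$ if $U_{ij}\le y_j$ for some $j$. Let $N(y)$ be the number of covered rows, and put
$$\mu(y)=\mathbb EN(y)/k,\qquad W(y)=k^{-1/2}\{N(y)-k\mu(y)\}.$$
With $N_j(s)=N(se_j)$ and $W_j(s)=W(se_j)$, the linear term is
$$\overline{\mathbb L}_n(x)=W(x)-\sum_{j}\partial_jL(x)W_j(x_j).$$
BCEV use strict inequalities in $N$; the proofs below cover either convention in $\overline{\mathbb L}_n$.

Let $\nu(s)=(\lceil ks\rceil-1)_+$. Let $Q_j(s)$ be the $\nu(s)$th smallest of $U_{1j},\dots,U_{nj}$, with $Q_j(s)=0$ if $\nu(s)=0$. For $Q(x)=(Q_j(x_j))_j$ we have, almost surely, $k\widehat L_n(x)=N(Q(x))$.

## 3. Non-asymptotic linearization with optimal error

Throughout this section, $T\in\mathbb N$ and $\delta\in(0,e^{-1})$ satisfy $T\le n/k$ and $\log(d/\delta)\le kT$. For $\emptyset\ne A\subseteq[0,T]^d$ define
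$$H=\log\#\{(\lceil kx_j\rceil)_j:x\in A\},\qquad H_1=H\wedge\log(kT+1).$$
Then $H\le dH_1$, and $H=0$ for a single point. For $\theta\in[1,d]$ let
$$\lambda_\theta=\log\frac d{\theta\delta},\qquad r_\theta=\sqrt{T\lambda_\theta/k},\qquad r=r_d=\sqrt{T\log(1/\delta)/k}.$$
Smoothness will enter only through the curvature term
$$\mathbb C_n(x)=\sqrt k\,\big\{L(Q(x))-L(x)-\nabla L(x)\cdot(Q(x)-x)\big\}.$$

**Theorem 3.1.** *There are universal constants $C_0,C$ with the following property. Let $L$ be any STDF, let $\theta\in[L(\mathbf 1),d]$, and put*
$$\kappa=C_0r_1,\qquad B_n=\sqrt k\sup_{y\in A^{\oplus\kappa}}|\mu(y)-L(y)|.$$
*With probability at least $1-\delta$,*
$$\sup_{x\in A}\big|\mathbb L_n(x)-\overline{\mathbb L}_n(x)-\mathbb C_n(x)\big|\le C\Big\{B_n+\theta\sqrt{r_\theta(\lambda_\theta+H_1)}+\sqrt{\theta r_\theta H}+\frac H{\sqrt k}\Big\}.$$

We bound $\mathbb C_n$ under either of two conditions.

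**(C4)** There are $\kappa_L>0$, $K_L\ge0$ and $\alpha_L\in(0,1]$ such that, for $x\in A$ and $\|y-x\|_\infty\le\kappa_L$, the partial derivatives exist at $x$ and $y$, and $|\partial_jL(x)-\partial_jL(y)|\le K_L\|x-y\|_\infty^{\alpha_L}$ for all $j$.

**(C5′)** For $x\in A$ and $x_j>0$, the map $s\mapsto L(x+se_j)$ is twice differentiable on $|s|\le(x_j/2)\wedge2\kappa$, with second derivative at most $2K_L/x_j$.

The first condition is that of BCEV. Their condition (C5) requires $|\partial_{jj'}L(x)|\le K_L/(x_j\vee x_{j'})$ off a set $\mathfrak B$ of irregular points. Its diagonal part alone implies (C5′) for $A=[0,T]^d\setminus\mathfrak B^{\oplus2\kappa}$.

**Proposition 3.2.** *The event in Theorem 3.1 can be chosen so that the following also hold on it.*

1. *Under (C4) with $\kappa\le\kappa_L$, $\ \sup_A|\mathbb C_n|\le CK_Ld\,r_1^{\alpha_L}\sqrt{T\log(1/\delta)}$.*
2. *Under (C5′), $\ \sup_A|\mathbb C_n|\le C(1+K_L)d\log(kT/\delta)/\sqrt k$. If $A\subseteq[4\kappa,T]^d$, then $1+K_L$ may be replaced by $K_L$.*
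3. *For every $L$ and $T=1$, $\ \|\mathbb C_n\|_{L^2([0,1]^d)}\le Cd\sqrt{r\log(1/\delta)}$.*

Taking $\theta=d$ and using $H_1+\log(kT/\delta)\le Ckr$ gives the following.

**Corollary 3.3.** *Each statement holds with probability at least $1-\delta$.*

1. *Under (C4) with $\kappa\le\kappa_L$,*
$$\sup_A|\mathbb L_n-\overline{\mathbb L}_n|\le C\Big\{B_n+d\sqrt{r\log(kT/\delta)}+K_Ld\,r_1^{\alpha_L}\sqrt{T\log(1/\delta)}\Big\}.$$
*If $A$ is a single point, $\log(kT/\delta)$ may be replaced by $\log(1/\delta)$.*
2. *Under (C5′), $\ \sup_A|\mathbb L_n-\overline{\mathbb L}_n|\le C\{B_n+(1+K_L)d\sqrt{r\log(kT/\delta)}\}$.*
3. *For every $L$, with $T=1$ and $A=[0,1]^d$, $\ \|\mathbb L_n-\overline{\mathbb L}_n\|_{L^2(A)}\le C\{B_n+d\sqrt{r\log(k/\delta)}\}$.*

Parts 1 and 2 correspond to Theorems 3.1 and 3.3 of BCEV. There the leading factors are $d^{3/2}$ and $d^2$, and the confidence is $1-(6d+5)\delta$. Those bounds can vanish only if $d=o(k^{1/6})$ or $d=o(k^{1/8})$, respectively. For fixed $\delta,T,K_L$, negligible bias and $\alpha_L>1/2$, ours vanish when $d=o(k^{1/4}/\sqrt{\log k})$. Versions for collections of margins follow by a union bound.

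The next result shows that this range is exact.

**Theorem 3.4.** *There is a universal $c>0$ with the following property. Let $n\ge4dk$, $\delta\le c$, $\log(d/\delta)\le ck$, $T=1$ and $A=[3/4,1]^d$. There is a distribution for which $L$ is linear on $A^{\oplus1/8}$, $\mu=L$ on $[0,2]^d$, and each of the events*
$$|\mathbb L_n(\mathbf 1)-\overline{\mathbb L}_n(\mathbf 1)|\ge cd\sqrt{r\log(1/\delta)},\qquad \sup_A|\mathbb L_n-\overline{\mathbb L}_n|\ge cd\sqrt{r\log(k/\delta)}$$
*has probability larger than $\delta$.*

Here $B_n=0$, and (C4) and (C5′) hold with $K_L=0$. So the pointwise and the uniform stochastic terms in Corollary 3.3(1)–(2) are optimal up to universal constants, logarithms included.

## 4. Gaussian approximations

Let $p,k\ge2$. Let $x_1,\dots,x_p\in[0,1]^d$ have supports $I_1,\dots,I_p$ of size at most $m$. Put
$$\mathbf S_n=(\mathbb L_n(x_q))_{q\in[p]},\qquad\mathbf T_n=(\overline{\mathbb L}_n(x_q))_{q\in[p]},\qquad\mathbf G_n\sim\mathcal N_p(0,\operatorname{Var}\mathbf T_n).$$
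Let $\sigma_{\min}^2$ be the smallest variance of a coordinate of $\mathbf T_n$, and let $\rho_{qq'}$ be the correlations. Define
$$\gamma=\min_{q\ne q'}(1-\rho_{qq'}^2),\qquad \ell=\log(pn),\qquad\delta_n=(\ell^5/k)^{1/4}.$$
Bias and curvature are combined in
$$\beta_n=\sqrt k\max_q\sup_y|\mu(y)-L(x_q)-\nabla L(x_q)\cdot(y-x_q)|.$$
The supremum is over $y\ge0$ supported in $I_q$ with $\|y-x_q\|_\infty\le C_m\sqrt{\ell/k}$, for a sufficiently large $C_m$ depending only on $m$.

**Theorem 4.1.** *If $\sigma_{\min}>0$, there is $C=C(m,\sigma_{\min})$ such that*
$$d_K(\mathbf S_n,\mathbf G_n)\le C\Big[\beta_n\sqrt{\log p}+\min\Big\{\delta_n,\ \frac{\delta_n^2(\log k)^{3/2}}\gamma\Big\}\Big].$$

Suppose the margins satisfy (C4), as in BCEV, with $\kappa_L\ge C_m\sqrt{\ell/k}$. Then $\beta_n$ is at most their bias term plus $CK_L\ell^{(1+\alpha_L)/2}k^{-\alpha_L/2}$. For $\alpha_L=1$, the latter contributes $O(\delta_n^2)$.

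The first entry of the minimum is the rate of BCEV; the second is new. It permits singular covariance matrices. Remark 4.2 of BCEV mentions faster central limit theorems under an eigenvalue condition, but these concern $\mathbf T_n$ and leave the difference $\mathbf S_n-\mathbf T_n$ untouched.

**Theorem 4.2.** *There is a universal $c>0$ with the following property. Let $k\ge1/c$, $n\ge16k$ and $\gamma_0\in[0,c]$. There are a distribution and points $x_q=\mathbf 1_{I_q}$ with $m=4$, $p\le k$, $\sigma_{\min}^2\ge1/4$ and $\gamma\ge\gamma_0$, such that*
$$d_K(\mathbf S_n,\mathbf G_n)\ge c\min\Big\{k^{-1/4},\frac1{\gamma_0\sqrt k}\Big\}.$$
*Moreover, the $I_q$-margins of $\mu$ and $L$ coincide and are linear within distance $1/4$ of $x_q$.*

In particular, $\beta_n=0$ in this example when $\ell/k$ is small. For $p$ and $n$ polynomial in $k$, the two theorems determine the worst-case rate up to logarithms, for every gap below a universal constant.

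**Remark 4.3.** We do not claim that the logarithms in Theorem 4.1 are optimal. The distributions in Theorems 3.4 and 4.2 depend on $(n,k)$, as is natural for finite-sample bounds. Theorem 4.2 also uses that the bias is constrained only on the individual sets $I_q$, as in BCEV. We leave open whether control of the joint bias would remove the need for a gap.

## 5. Applications

### 5.1. An extremal coefficient in exponentially large dimension

Let $X_1$ be max-stable logistic, $L(x)=(\sum_jx_j^a)^{1/a}$, with $a=\log d$. Then $L(\mathbf 1)=e$. Suppose that $d\to\infty$, $\log d=o(k^{1/3})$ and $k=o(n^{2/3})$.

Since $\partial_{jj}L(y)\le ay_j^{a-2}L(y)^{1-a}$ and $a\kappa\to0$, condition (C5′) holds at $\mathbf 1$ with $K_L=Ca/d$. The identity $\mu(y)=(n/k)[1-\exp\{-L(-\log(1-ky/n))\}]$ gives $B_n\le Ck^{3/2}/n$. Theorem 3.1 with $\theta=e$ and Proposition 3.2(2) yield
$$\mathbb L_n(\mathbf 1)-\overline{\mathbb L}_n(\mathbf 1)=O_{\mathbb P}\big(k^{3/2}/n+(\log^3d/k)^{1/4}\big).$$
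The summands of $\overline{\mathbb L}_n(\mathbf 1)$ are $O(k^{-1/2})$. Its variance is $-e+e^2\{d^{-1}+(1-d^{-1})(2-2^{1/a})\}+o(1)$. Hence $\mathbb L_n(\mathbf 1)$ converges in law to $\mathcal N(0,e^2-e)$, although the statistic involves all $d$ coordinates.

### 5.2. All pairwise extremal coefficients

Let $d\ge3$ and $n\ge8k$, and let the $x_q$ be the indicators of all pairs in $[d]$. Suppose that, for distinct pairs $I,I'$ and $j\in I\setminus I'$,
$$\partial_jL(\mathbf 1_I)\le1-c_0,\qquad\mathbb P\big(U_{1j}\le1,\ U_{1j'}>1\ \forall j'\in(I\cup I')\setminus\{j\}\big)\ge c_0k/n.$$
Fix $a\in\mathbb R$. Before centering and scaling, the summand of $\overline{\mathbb L}_n(\mathbf 1_I)-a\overline{\mathbb L}_n(\mathbf 1_{I'})$ is at least $c_0$ on the displayed event. It vanishes with probability at least $1/2$. So the variance of this contrast is at least $c_0^3/2$.

All variances in $\mathbf T_n$ are at most $2$, and therefore $\sigma_{\min}^2\ge c_0^3/2$ and $\gamma\ge c_0^3/4$. A condition on four variables at a time thus suffices for the fast rate in Theorem 4.1.

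## Appendix A. Proofs

### A.1. Proofs for Section 3

**Proof of Theorem 3.1.** Write $Q=Q(x)$. By the definitions,
$$(\mathbb L_n-\overline{\mathbb L}_n-\mathbb C_n)(x)=W(Q)-W(x)+\sqrt k(\mu-L)(Q)+\sum_j\partial_jL(x)\big\{\sqrt k(Q_j-x_j)+W_j(x_j)\big\}.\tag{A.1}$$

*Step 1: increments.* Put $\underline x=(\nu(x_j)/k)_j$ and $\bar x=(\lceil kx_j\rceil/k)_j$. Both $\underline x$ and $Q$ depend on $x$ only through $\bar x$, which takes $e^H$ values. By monotonicity,
$$|W(x)-W(\underline x)|\le|W(\bar x)-W(\underline x)|+\sqrt k\{\mu(\bar x)-\mu(\underline x)\}.$$
Fix $v>0$ and $t\ge1$. Apply Lemma B.2 to the pairs $(Q\wedge\underline x,Q)$, $(Q\wedge\underline x,\underline x)$ and $(\underline x,\bar x)$. Outside an event of probability $24e^{-t}$, every $x\in A$ with $\mu(Q\vee\bar x)-\mu(Q\wedge\underline x)\le v$ satisfies
$$|W(Q)-W(x)|\le C\Big\{\sqrt{v(t+H)}+\frac{t+H}{\sqrt k}\Big\}+\sqrt k\{\mu(\bar x)-\mu(\underline x)\}.\tag{A.2}$$

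*Step 2: one column.* Let
$$v(t)=\sqrt{Tt/k}+t/k,\qquad\psi(t)=\sqrt{v(t)(t+H_1)}+\frac{t+H_1}{\sqrt k},\qquad\eta(t)=\frac{t+\log(kT)}k.$$
For each $j$ and $t\ge1$, with probability at least $1-Ce^{-t}$, we have for all $s\le T$ and $x\in A$
$$|Q_j(s)-s|\le Cv(t),\qquad|Q_j(s)-s|\le C\{\sqrt{s\eta(t)}+\eta(t)\},\tag{A.3}$$
$$|\sqrt k\{Q_j(x_j)-x_j\}+W_j(x_j)|\le C\psi(t).\tag{A.4}$$

Indeed, let $T'=C'(T+t/k)$. Lemma B.1 gives $|N_j(u)-ku|\le C(\sqrt{kT't}+t)$ for $u\le T'\wedge(n/k)$. For large $C'$ this forces $Q_j(T)\le T'$, and taking $u=Q_j(s)$ gives the first bound in (A.3). This argument works for any real $T>0$. Applying it with $T$ replaced by each of $1/k,2/k,\dots,T$ gives the second bound.

The left side of (A.4) is at most $|W_j(Q_j(x_j))-W_j(x_j)|+k^{-1/2}$. So (A.4) follows from (A.2) for column $j$ alone, where $\mu(s)=s$ and the entropy is at most $H_1$.

*Step 3: combining the columns.* Let $E_j$ be the least $t\ge1$ for which (A.3) and (A.4) hold, and let $E=(E_j)_j$. Then $\mathbb P(E_j>t)\le Ce^{-t}$, so
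$$L(E)\le\theta\lambda_\theta+\sum_j(E_j-\lambda_\theta)_+,\qquad\mathbb E\sum_j(E_j-\lambda_\theta)_+\le C\theta\delta.$$
Apply Markov's inequality, and repeat the argument for the STDFs $\|\cdot\|_1$ and $\|\cdot\|_\infty$. With probability at least $1-\delta/2$,
$$L(E)\le C\theta\lambda_\theta,\qquad\|E\|_1\le Cd\log(1/\delta),\qquad\|E\|_\infty\le C\log(d/\delta).\tag{A.5}$$
On this event, all points between $Q\wedge\underline x$ and $Q\vee\bar x$ lie within $\kappa$ of $x$, if $C_0$ is large.

For $f\in\{v,\psi\}$, the function $f$ increases and $f(t)/t$ decreases. Hence $f(E_j)\le f(\lambda_\theta)(1+E_j/\lambda_\theta)$. Since $\lambda_\theta+H_1\le Ckr_\theta$, (A.5) gives
$$L\big((v(E_j))_j\big)\le C\theta r_\theta,\qquad L\big((\psi(E_j))_j\big)\le C\theta\sqrt{r_\theta(\lambda_\theta+H_1)}.$$
By (2.1), the second bound controls the sum in (A.1). The first shows that, for all $x\in A$,
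$$\mu(Q\vee\bar x)-\mu(Q\wedge\underline x)\le C\theta r_\theta+2B_n/\sqrt k.$$
Use (A.2) with this value of $v$ and $t=\log(48/\delta)$. Its last term is at most $\theta/\sqrt k+2B_n$. Also $\{B_n(t+H)/\sqrt k\}^{1/2}\le B_n+(t+H)/\sqrt k$. Inserting these bounds in (A.1) proves the theorem. ∎

**Proof of Proposition 3.2.** Work on the event (A.5). Put $h=Q(x)-x$, so that $h_j=0$ whenever $x_j=0$. Let $D(h)=L(x+h)-L(x)-\nabla L(x)\cdot h$.

Under (C4), changing one coordinate at a time gives $|D(h)|\le K_L\|h\|_\infty^{\alpha_L}\|h\|_1$. By (A.3) and (A.5), $\|h\|_\infty\le\kappa$ and $\|h\|_1\le Cdr$. This proves part 1.

Now suppose that the two-sided partial derivatives exist at $x$ for all $j$ with $x_j>0$. If $|h_j|\le x_j/4$ for all $j$ in a set $J$, then
$$0\le D(h)\le\sum_{j\notin J}|h_j|+\frac12\sum_{j\in J}D(2h_je_j).\tag{A.6}$$
The lower bound is convexity. For the upper bound, first remove the coordinates outside $J$, using that $D$ is 1-Lipschitz in each coordinate. Write the remaining vector as $h^+-h^-$. Convexity bounds $D(h^+-h^-)$ by $\{D(2h^+)+D(-2h^-)\}/2$. By submodularity, $D$ is subadditive on vectors of a common sign with disjoint supports, which gives (A.6).

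For part 2, let $J=\{j:x_j>0,\ |h_j|\le x_j/4\}$. By (A.3), $h_j^2\le C\eta(E_j)(x_j+|h_j|)$. Thus $|h_j|\le C\eta(E_j)$ outside $J$. On $J$, we have $D(2h_je_j)\le4K_Lh_j^2/x_j\le CK_L\eta(E_j)$. Sum over $j$ and use (A.5). If $A\subseteq[4\kappa,T]^d$, then $J=[d]$.

For part 3, (A.6) applies at almost every $x$. We have $|h_j|\le\epsilon_j:=C\sqrt{E_j/k}$. Taking $J=\{j:x_j\ge4\epsilon_j\}$ gives
$$D(h)\le\sum_j\epsilon_j\Big[1(x_j<4\epsilon_j)+1(x_j\ge4\epsilon_j)\{\partial_jL(x+2\epsilon_je_j)-\partial_jL(x-2\epsilon_je_j)\}\Big].$$
Each bracket lies in $[0,1]$. Its integral over $x_j\in[0,1]$ is at most $8\epsilon_j$, because $\partial_jL$ increases in $x_j$ and takes values in $[0,1]$. Hence $\|\mathbb C_n\|_{L^2}\le C\sqrt k\sum_j\epsilon_j^{3/2}$. Jensen's inequality and (A.5) finish the proof. ∎

**Proof of Theorem 3.4.** Use Lemma B.3 with
$$L(y)=\tfrac12\sum_{j<d}y_j+\max\big(\tfrac12y_1,\dots,\tfrac12y_{d-1},y_d\big).$$
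Call the last of the $d$ types *common*. For $j<d$ and $U_{ij}\le2$, set $\epsilon_{ij}=-1$ if row $i$ is common, and $\epsilon_{ij}=1$ otherwise. If $U_{ij}>2$, let $\epsilon_{ij}$ be an independent fair sign. Given column $j$, its signs are independent and fair.

For $y\in A^{\oplus1/8}$, a common row is covered exactly when $U_{id}\le y_d$. Therefore
$$N(y)=N_d(y_d)+\frac12\sum_{j<d}\Big\{N_j(y_j)+\sum_i\epsilon_{ij}1(U_{ij}\le y_j)\Big\}.\tag{A.7}$$
On the event $\Omega=\{Q(A)\subseteq A^{\oplus1/8}\}$, it follows that for $x\in A$
$$(\mathbb L_n-\overline{\mathbb L}_n)(x)=\frac1{2\sqrt k}\sum_{j<d}Z_j(x_j)+O\Big(\frac d{\sqrt k}\Big),\tag{A.8}$$
where $Z_j(s)=\sum_i\epsilon_{ij}\{1(U_{ij}\le Q_j(s))-1(U_{ij}\le s)\}$.

Put $t=\log(1/\delta)/40$ and $a=\sqrt{t/k}$. By taking the constant in the theorem small, we may assume that $t$ is large and $a$ is small.

*The pointwise bound.* Change the law of a row as follows. Multiply its density by $1-8a$ on common rows with $U_{i1}\le1/2$. Multiply it by $1-\sqrt a$ on common rows with $1<U_{i1}\le1+a$. Give the removed mass to type $0$. The $\chi^2$-divergence from the original law is at most $20t/n$. By Cauchy–Schwarz, the new sample law $\widetilde{\mathbb P}$ satisfies, for every event $\mathcal E$,
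$$\mathbb P(\mathcal E)\ge e^{-20t}\,\widetilde{\mathbb P}(\mathcal E)^2=\sqrt\delta\,\widetilde{\mathbb P}(\mathcal E)^2.\tag{A.9}$$
Bernstein's inequality gives $\widetilde{\mathbb P}(\Omega^c)\le2de^{-c'k}$ for a universal $c'>0$, which is as small as we wish.

Under $\widetilde{\mathbb P}$ and given column $j$, the signs remain independent. Their means lie in $[0,8a]$ for $U_{ij}\le1$, lie in $[\sqrt a/2,\sqrt a]$ for $1<U_{ij}\le1+a$, and vanish otherwise. The sum $Z_j(1)$ has $|M_j|$ terms, where $M_j=k-1-N_j(1)$ has mean $2ka-1$ and variance at most $k$. In particular, $\widetilde{\mathbb E}M_j^2\le5k^2a^2$.

By Chebyshev's inequality, with probability at least $1/2$ both $M_j$ and $N_j(1+a)-N_j(1)$ exceed $ka/2$. Hence
$$\widetilde{\mathbb E}Z_j(1)\ge\frac{ka^{3/2}}8-8\sqrt5\,ka^2\ge\frac{ka^{3/2}}{10},\qquad\widetilde{\mathbb E}Z_j(1)^2\le a\widetilde{\mathbb E}M_j^2+\widetilde{\mathbb E}|M_j|\le8k^2a^3.$$
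The Minkowski and Paley–Zygmund inequalities show that $\sum_{j<d}Z_j(1)\ge(d-1)ka^{3/2}/20$ with $\widetilde{\mathbb P}$-probability at least $1/3200$. Since $\sqrt k\,a^{3/2}=\sqrt{at}$ and $ka^{3/2}$ is large, (A.8) and (A.9) prove the first claim.

*The uniform bound.* Now make only the first change of density. The signs above $1/2$ are then fair, and (A.9) still holds. By Lemma B.1 and the probability integral transform, for each $j<d$ we have with probability at least $0.9$
$$\sup_{1/2\le s\le2}|N_j(s)-k(s-2a)|\le ka/2.$$
Take $M=\lfloor1/(40a)\rfloor$ points $s\in[3/4,1]$ spaced $10a$ apart. Given such a column, the corresponding $Z_j(s)$ are sums over disjoint sets of between $ka$ and $3ka$ fair signs.

A sum of $N$ fair signs exceeds $z\sqrt N$ with probability at least $ce^{-Cz^2}$, for $0\le z\le\sqrt N/2$. Since $\log M\le ka$, the oscillation of $Z_j$ over these points is at least $c\sqrt{ka\log(1/a)}$ with probability at least $0.8$. By Markov's inequality, this holds for half of the columns $j<d$ with probability at least $0.6$.

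The coordinates of $x$ can be chosen separately. Hence $2\sup_A|\sum_jZ_j(x_j)|$ is at least the sum of the oscillations. Now (A.8) and (A.9) give the lower bound $cd\sqrt{a\log(1/a)}$. Taking the larger of this and the pointwise bound proves the claim, because $t+\log(1/a)\ge c\log(k/\delta)$. ∎

### A.2. Proofs for Section 4

**Proof of Theorem 4.1.** Constants may depend on $m$ and $\sigma_{\min}$. We may assume $\delta_n\le1$. Fix an integer $J\ge0$ with $2^{-J}k\ge\ell$, and put
$$n_t=n-\lfloor2^{-t}n\rfloor\quad(0\le t\le J),\qquad n_{J+1}=n,\qquad\varepsilon_t=1-n_t/n.$$
For $t\le J$, both $\varepsilon_t$ and $\varepsilon_t-\varepsilon_{t+1}$ are of order $2^{-t}$.

*Step 1: decomposition.* We define vectors in $\mathbb R^p$ through their $q$th coordinates. Write $x=x_q$ and $I=I_q$. For $y\in[0,n/k]^I$ let
$$\varphi_y(u)=1(\exists j\in I:u_j\le y_j)-\sum_{j\in I}\partial_jL(x)1(u_j\le y_j),\qquad\bar\varphi_y=\varphi_y-\mathbb E\varphi_y(U_1).$$
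For $t\ge1$, let $Q_j^t$ be the order statistic of rank $\lfloor\nu(x_j)n_t/n\rfloor$ among the first $n_t$ entries of column $j$. For $i\le n_t$, let $Q_j^{t,i}$ be the one of the same rank after deleting row $i$. Then $U_{ij}\le Q_j^t$ if and only if $U_{ij}\le Q_j^{t,i}$, so
$$\varphi_{Q^t}(U_i)=\varphi_{Q^{t,i}}(U_i).\tag{A.10}$$
Put $V_0=0$ and
$$V_t=k^{-1/2}\sum_{i\le n_t}\bar\varphi_{Q^{t,i}}(U_i),\qquad Y_t=k^{-1/2}\sum_{n_t<i\le n_{t+1}}\bar\varphi_x(U_i).$$
Then $Y_t$ is independent of $V_t$, and $V_{t+1}=V_t+Y_t+\Delta_t$. Here $\Delta_t=\sum_{i\le n_{t+1}}a_i$, with
$$\sqrt k\,a_i=\begin{cases}(\bar\varphi_{Q^{t+1,i}}-\bar\varphi_{Q^{t,i}})(U_i),&i\le n_t,\\(\bar\varphi_{Q^{t+1,i}}-\bar\varphi_x)(U_i),&i>n_t.\end{cases}$$
Writing $U_{-i}$ for the other rows, we have the exact centering
$$\mathbb E(a_i\mid U_{-i})=0.\tag{A.11}$$

*Step 2: a regular event.* Let $f_y$ be $\varphi_y$ or one of the indicators $1(u_j\le y_j)$, $j\in I$, and let $\bar f_y$ be its centered version. There is a set $\Omega$ of samples, of probability at least $1-(pn)^{-10}$, on which
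$$\Big|\sum_{i\in\mathcal J}(\bar f_y-\bar f_{y'})(U_i)\Big|\le C(\sqrt{w\ell}+\ell),\qquad w=\frac{|\mathcal J|k}n\|y-y'\|_\infty,\tag{A.12}$$
for all $q,y,y'$ and all intervals $\mathcal J\subseteq[n]$. On the grid of mesh $1/k$, this is Bernstein's inequality with a union bound over at most $Cpn^2(n+1)^{2m}$ choices. It extends to all $y,y'$ because each grid interval of each relevant column then contains at most $C\ell$ entries.

For $t\ge1$, an interval containing $N$ of the first $n_t$ entries of such a column has length at most $C(N+\ell)/k$, by (A.12). In particular, all spacings are at most $C\ell/k$. Moreover,
$$\|Q^t-x\|_\infty\le C_m\sqrt{\ell/k},\qquad\|Q^{t+1}-Q^t\|_\infty\le C\sqrt{\varepsilon_t\ell/k}.\tag{A.13}$$
The first bound follows from (A.12) with $y'=0$. For the second, the next block has $(n_{t+1}-n_t)kx_j/n+O(\sqrt{\varepsilon_tk\ell})$ entries below $Q_j^t$. So only $O(\sqrt{\varepsilon_tk\ell})$ entries separate $Q_j^t$ from $Q_j^{t+1}$.

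By (A.10) and the spacing bound, replacing $Q^{t,i}$ by $Q^t$ changes $\bar\varphi_{Q^{t,i}}(U_i)$ by at most $C\ell/n$. Make this replacement and apply (A.12) to the two parts of $\Delta_t$, each of which has $w\le C\sqrt{\varepsilon_tk\ell}$. For absolute sums, use $|\varphi_y-\varphi_{y'}|\le2\sum_j|1(u_j\le y_j)-1(u_j\le y'_j)|$. On $\Omega$, for $t\le J$, we obtain
$$\|\Delta_t\|_\infty^2\le C\ell^{3/2}\sqrt{\varepsilon_t/k},\qquad\max_q\sum_i\big\{|a_{iq}|+\mathbb E(|a_{iq}|\mid U_{-i})\big\}\le C\sqrt{\varepsilon_t\ell}.\tag{A.14}$$
Also $\|Y_t\|_\infty\le C\sqrt{\varepsilon_t\ell}$.

Let $U^i$ be the sample with row $i$ replaced by an independent copy. This moves each $Q_j^t$ by at most one spacing. By (A.12), if $U,U^i\in\Omega$, then
$$\|(V_t+Y_t)(U)-(V_t+Y_t)(U^i)\|_\infty\le C\ell/\sqrt k.\tag{A.15}$$

Finally, $Q^{J+1}=Q(x)$, and
$$\sum_i\bar\varphi_{Q(x)}(U_i)=k\widehat L_n(x)-k\mu(Q(x))+\sum_j\partial_jL(x)\{kQ_j(x_j)-\nu(x_j)\}.$$
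Therefore, on $\Omega$,
$$\|\mathbf S_n-V_{J+1}\|_\infty\le\beta_n+C\ell/\sqrt k.\tag{A.16}$$

Now divide all $q$th coordinates by the standard deviation of $\overline{\mathbb L}_n(x_q)$. This changes only constants. Let $G$ be the standardized Gaussian vector, independent of the data, and define
$$D_t=d_K(V_t+\sqrt{\varepsilon_t}\,G,\ G),\qquad D_t'=d_K(V_t+Y_t+\sqrt{\varepsilon_{t+1}}\,G,\ G).$$
Note that $D_0=0$. Fix $b\in\mathbb R^p$.

*Step 3: adding a block.* By Theorem B.5, the conditional probabilities of $\{V_t+\sqrt{\varepsilon_t}G\le b\}$ and $\{V_t+Y_t+\sqrt{\varepsilon_{t+1}}G\le b\}$ given $V_t$ differ by at most $C\ell^{3/2}\sqrt{\log k/(\varepsilon_tk)}$. They differ by at most $C/n$ unless $|\max_q(V_{tq}-b_q)|\le C\sqrt{\varepsilon_t\ell}$. Adding $\sqrt{\varepsilon_t}G$ and using Theorem B.6 shows that this event has probability at most $C\ell\sqrt{\varepsilon_t}+2D_t$. Hence, for $t\le J$,
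$$D_t'\le D_t+C\frac{\ell^{3/2}\sqrt{\log k}}{\sqrt{\varepsilon_tk}}\big(\ell\sqrt{\varepsilon_t}+D_t\big).\tag{A.17}$$
By (A.14), (A.16) and Theorem B.6,
$$d_K(\mathbf S_n,\mathbf G_n)\le D_J'+C\sqrt{\log p}\,\big\{\beta_n+\ell^{3/4}(\varepsilon_J/k)^{1/4}\big\}.\tag{A.18}$$
The choice $J=0$ gives the bound with $\delta_n$.

For the other bound, let $\gamma>0$. Take the largest $J$ with $\sqrt{2^{-J}k}\ge C'\ell^{5/2}/\gamma$, where $C'$ is a large constant. If there is no such $J\ge0$, the claim is trivial.

*Step 4: adding the correction.* Let $t<J$. Put
$$s=\sqrt{\varepsilon_{t+1}},\qquad z=z(U)=(b-V_t-Y_t)/s,\qquad\Lambda=8\sqrt\ell,$$
and use $\Psi,\Theta$ from Lemma B.4. We must bound $\mathbb E\{\Psi(z-\Delta_t/s)-\Psi(z)\}$. Theorem B.6 gives
$$\mathbb E\Theta(z)\le Cs+2D_t'.\tag{A.19}$$
Samples outside $\Omega$ contribute $O(1/n)$ below, since $|a_{iq}|\le C$, $\partial_q\Psi\le1$ and $s\ge n^{-1/2}$.

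On $\Omega$, the choice of $J$ ensures $\|\Delta_t/s\|_\infty\le1/\Lambda$. By (B.2) and (A.14),
$$\big|\Psi(z-\Delta_t/s)-\Psi(z)+\nabla\Psi(z)\cdot\Delta_t/s\big|\le C\frac{\ell^{5/2}}{\gamma\sqrt{\varepsilon_tk}}\,\Theta(z).$$

For the linear term, let $\psi_q(U)=\partial_q\Psi(z(U))$. By (A.11), $\mathbb E[\psi_q(U^i)a_{iq}(U)]=0$. Since $(U,U^i)$ is exchangeable,
$$|\mathbb E[\psi_q(U)a_{iq}(U)]|\le\mathbb E\Big[\{\psi_q(U^i)-\psi_q(U)\}_+\big\{|a_{iq}(U)|+|a_{iq}(U^i)|\big\}\Big].$$
If $U,U^i\in\Omega$, then (A.15) bounds the first factor by
$$\sup_{\|y\|_\infty\le\eta}\{\partial_q\Psi(z+y)-\partial_q\Psi(z)\},\qquad\eta=\frac{C\ell}{s\sqrt k}\le\frac\gamma\Lambda.$$
This bound depends on $U$ but not on $i$ or on the replacement row. Integrate out that row, sum over $i$ using (A.14), and sum over $q$ using (B.1). This gives
$$|\mathbb E[\nabla\Psi(z)\cdot\Delta_t/s]|\le C\frac{\sqrt{\varepsilon_t\ell}}s\,\frac{\eta\Lambda^2}\gamma\,\mathbb E\Theta(z)+\frac Cn\le C\frac{\ell^{5/2}}{\gamma\sqrt{\varepsilon_tk}}\,\mathbb E\Theta(z)+\frac Cn.$$
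Together with (A.19), we obtain
$$D_{t+1}\le D_t'+C\frac{\ell^{5/2}}{\gamma\sqrt{\varepsilon_tk}}\big(\sqrt{\varepsilon_t}+D_t'\big).\tag{A.20}$$

*Step 5: conclusion.* The fractions in (A.17) and (A.20) have a bounded sum over $t\le J$, by the choice of $J$. Iterating the two inequalities gives
$$D_J'\le C(J+1)\frac{\ell^{5/2}}{\sqrt k}\big(\sqrt{\log k}+\gamma^{-1}\big).$$
We have $J+1\le C\log k$, and maximality of $J$ gives $\sqrt{\varepsilon_J}\le C\ell^{5/2}/(\gamma\sqrt k)$. Inserting these bounds in (A.18) completes the proof. ∎

**Proof of Theorem 4.2.** Put $\tau=k^{-1/4}$. Replacing $\gamma_0$ by $\gamma_0\vee\tau$, we may assume that $\tau\le\gamma_0$, with $\gamma_0$ small and $k$ large. Let $s_1,\dots,s_p$ be the multiples of $2\sqrt{\gamma_0}$ in $[0,1/2]$. Then $p\le\gamma_0^{-1/2}$.

*Step 1: two collections with the same linear term.* For $s\in[0,1/2]$, apply Lemma B.3 to
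$$L_s(y)=\tfrac12y_1+\max(\tfrac12y_1,y_2)+\max\{sy_3,(\tfrac12+s)y_4\}+\max\{(1-s)y_3,(\tfrac12-s)y_4\}.$$
This function is linear within distance $1/4$ of $\mathbf 1$. Give the first coordinate of a generic row $(u_1,\dots,u_4)$ a sign $\epsilon$, as in the proof of Theorem 3.4. Let
$$\Xi=\big(1(\text{type}\in\{1,2\}),\ \epsilon1(u_1\le1),\ 1(u_3\le1),\ 1(u_4\le1)\big).$$
The law of $\Xi$ does not depend on $s$, because $L_s(0,0,1,1)=3/2$. Given $\Xi$, the pairs $(u_1,u_2)$ and $(u_3,u_4)$ are independent, and the law of the first does not depend on $s$.

Build a row with $4p$ coordinates as follows. Draw $\Xi$. Then, conditionally independently, draw copies $P_1,\dots,P_p$ of the first pair, and versions $P'_1,\dots,P'_p$ of the second pair with parameters $s_1,\dots,s_p$. The conditional marginal densities are bounded, so different pairs are tail independent and the full STDF exists.

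Let $\mathbf S^A$ use the index sets $P_q\cup P_q'$, and let $\mathbf S^B$ use $P_1\cup P_q'$. In both cases the $q$th margin is the model $L_{s_q}$. By (A.7), both vectors have the linear term
$$(\Gamma+Z_1+s_qZ_2)_q,$$
where the following variables are functions of $\Xi_1,\dots,\Xi_n$:
$$\Gamma=\frac1{2\sqrt k}\sum_i\epsilon_i1(U_{i1}\le1),\quad Z_1=W(e_3+e_4)-W_3(1)-\tfrac12W_4(1),\quad Z_2=W_3(1)-W_4(1).$$
Here $\operatorname{Var}\Gamma=1/4$, $\operatorname{Var}Z_2=1$, and $\Gamma$ is uncorrelated with $(Z_1,Z_2)$. All coordinate variances lie in $[1/4,1]$. Hence $1-\rho_{qq'}^2\ge(s_q-s_{q'})^2/4\ge\gamma_0$.

The two collections have the same $\mathbf G_n$. It therefore suffices to prove
$$d_K(\mathbf S^A,\mathbf S^B)\ge c\tau^2/\gamma_0.\tag{A.21}$$

Let $2\sqrt k\,\Gamma_q$ be the sum of the signs of the $k-1$ smallest entries in the first column of $P_q$. Let $\Gamma_q'=Z_1+s_qZ_2+R_q$ be the value of $\mathbb L_n$ for the pair $P'_q$ at $(1,1)$. No row has entries at most $2$ in both an unprimed and a primed pair. So, by (A.7), outside an event of probability $Cpe^{-ck}$,
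$$S_q^A=\Gamma_q+\Gamma_q'-\frac3{2\sqrt k},\qquad S_q^B=\Gamma_1+\Gamma_q'-\frac3{2\sqrt k}.\tag{A.22}$$
Integrating the pointwise bound of Corollary 3.3 over $\delta\ge e^{-ck}$, and using $\mathbb ER_q^2\le Ck$ for the rest, gives $\mathbb E|R_q|\le C\tau$.

*Step 2: near ties.* Let $\mathcal E_0$ be the event that $\sqrt k\le k-1-N_1(1)\le2\sqrt k$ and $|\Gamma|,|Z_1|,|Z_2|\le M-1$. For a large universal $M$, the Berry–Esseen and Chebyshev inequalities give $\mathbb P(\mathcal E_0)\ge c$.

Let $\zeta$ be an independent uniform variable on $[-M,M]$. Put $V=Z_2-\zeta$ and
$$a_q=\Gamma_q'-s_q\zeta-s_q^2/2=Z_1+V^2/2-(s_q-V)^2/2+R_q.$$
Given the data, $V$ has density at most $1$. Hence, for any $K\ge1$,
$$\mathbb P\big(\exists q:|R_q|>K\gamma_0+(s_q-V)^2/4\big)\le\sum_q\int_{\mathbb R}\frac{\mathbb E|R_q|}{K\gamma_0+v^2/4}\,dv\le\frac C{\sqrt K}.$$
Fix a large universal $K$. With probability at least $c$, this exceptional event fails, $\mathcal E_0$ holds, and $V\in[0,1/4]$. Two of the $s_q$ then lie within $2\sqrt{\gamma_0}$ of $V$. Consequently, the two largest $a_q$ are bounded by a constant in absolute value and differ by at most $K'\gamma_0$, where $K'=2K+3$.

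Put $\tilde a_q=a_q-2K'\gamma_0\omega_q$, with independent uniform $\omega_q\in[0,1]$, and let $q^*$ maximize $a_q$. With conditional probability at least $1/2$, the value $\max_{q\ne q^*}\tilde a_q$ lies in the range of the independent uniform variable $\tilde a_{q^*}$. We conclude that, with probability at least $c\tau/\gamma_0$, the event $\mathcal E_0$ holds and the two largest values $\tilde a_{q_1}\ge\tilde a_{q_2}$ are bounded and differ by at most $\tau$.

*Step 3: comparison.* Condition on the $\Xi_i$, the primed pairs, $\zeta$ and $\omega$. The $\Gamma_q$ are then i.i.d. Thus $M^B=\Gamma_{q_1}+\tilde a_{q_1}$ has the same law as $\max_q(\Gamma_1+\tilde a_q)$, and
$$M^B\le M^A:=\max_q(\Gamma_q+\tilde a_q).$$
On $\mathcal E_0$, each $2\sqrt k(\Gamma_q-\Gamma)$ is a sum of between $\sqrt k$ and $2\sqrt k$ fair signs. With conditional probability at least $c$, we therefore have $|\Gamma_{q_1}-\Gamma|\le\tau$ and $\Gamma_{q_2}-\Gamma\ge3\tau$.

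It follows that $M^A\ge M^B+\tau$ and $|M^B|\le C$ with probability at least $c\tau/\gamma_0$. Hence
$$\int_{-C}^{C+1}\{\mathbb P(M^B\le z)-\mathbb P(M^A\le z)\}\,dz\ge c\tau^2/\gamma_0.$$
The offsets $\Gamma'_q-\tilde a_q$ are independent of the data. By (A.22), the integrand is at most $d_K(\mathbf S^A,\mathbf S^B)+Cpe^{-ck}$. This proves (A.21). ∎

## Appendix B. Auxiliary results

**Lemma B.1.** *Let $\xi_1,\dots,\xi_M$ be i.i.d. uniform on $[0,1]$, and let $\alpha(s)=\#\{i:\xi_i\le s\}-Ms$. For $w>0$ and $t\ge1$, with probability at least $1-4e^{-t}$,*
$$|\alpha(s)|\le C(1+s/w)(\sqrt{Mwt}+t)\qquad\text{for all }s\in[0,1].$$

*Proof.* Let $w\le1/2$. The process $\alpha(s)/(1-s)$ is a martingale on $[0,w]$, and $\alpha(s)/s$ is a reverse martingale on $[w,1]$. Apply Doob's inequality to their exponentials, with Bernstein's bound on the moment generating function of $\alpha(w)$. For $w>1/2$, use the case $w=1/2$. ∎

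Call a random point of $[0,n/k]^d$ *admissible* if its $j$th coordinate is formed from constants and fixed order statistics of column $j$ by taking minima and maxima. The next lemma holds for every $d\ge1$, with a constant free of $d$.

**Lemma B.2.** *If $Y\le Y'$ are admissible, $v>0$ and $t\ge1$, then*
$$\mathbb P\Big(|W(Y')-W(Y)|>C(\sqrt{vt}+t/\sqrt k),\ \ \mu(Y')-\mu(Y)\le v\Big)\le8e^{-t}.$$

*Proof.* Let $b=(n/k)\mathbf 1$. Concatenate the paths $Y\wedge ub$, $\ Y\vee(Y'\wedge ub)$ and $Y'\vee ub$, each with $u\in[0,1]$. This gives a continuous nondecreasing path from $0$ through $Y$ and $Y'$ to $b$. Along it, the covering probability $F=k\mu/n$ increases continuously from $0$ to $1$. Let $Y[s]$ be the last point of the path with $F=s$, and put $K(s)=N(Y[s])$. Let $\mathcal G_s$ be generated by the labels and values of the rows covered by $Y[s]$.

For a set $J$ of rows, let $Y^J$ denote the path computed after replacing these rows by $b$. The order statistics of column $j$, truncated at $\min_{i\in J}U_{ij}$, are unaffected. So the two paths agree for as long as either has covered no original row of $J$. In particular, the path up to $Y[s]$ is $\mathcal G_s$-measurable, and $(\mathcal G_s)$ is a filtration.

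Let $\mathcal E\in\mathcal G_s$ specify the uncovered set $J_0$ and a condition on the covered rows. For $J\subseteq J_0$ and $s\le s'<1$, the agreement of the paths gives
$$\mathcal E\cap\{U_i>Y[s']\ \forall i\in J\}=\mathcal E^J\cap\{U_i>Y^J[s']\ \forall i\in J\}.$$
Here $\mathcal E^J$ is the corresponding event for $Y^J[s]$ and the rows outside $J$. Both $\mathcal E^J$ and $Y^J$ are independent of the rows in $J$. The displayed event therefore has probability $\mathbb P(\mathcal E^J)(1-s')^{|J|}$.

Comparison with $s'=s$ shows that, given $\mathcal G_s$, the uncovered rows remain uncovered at $s'$ independently, each with probability $(1-s')/(1-s)$. Thus $K$ is a right-continuous $(\mathcal G_s)$-Markov process, distributed as the counting process of $n$ uniform variables.

Almost surely, no row is newly covered during a stretch on which $F$ is constant. Indeed, row $i$ is first covered along $Y^{\{i\}}$, which is independent of $U_i$, and each of the countably many flat stretches of that path sweeps a null set. Hence, for the stopping times $\tau=F(Y)$ and $\tau'=F(Y')$,
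$$\sqrt k\{W(Y')-W(Y)\}=K(\tau')-K(\tau)-n(\tau'-\tau).$$

Put $w=kv/n$, $z=1-\tau$, $M=n-K(\tau)$ and $\beta=\sqrt{nwt}+t$. We may assume $z>0$. By the strong Markov property, the remaining $M$ jumps are conditionally uniform on $(\tau,1]$. Let $\alpha$ be their centered counting process, rescaled to $[0,1]$. If $\mu(Y')-\mu(Y)\le v$, the last display equals
$$\alpha(a)+a(M-nz),\qquad a=(\tau'-\tau)/z\le w':=1\wedge(w/z).$$
Lemma B.1, applied to the time reversal of $K$, gives $|M-nz|\le C(1+z/w)\beta$. Hence $w'|M-nz|\le C\beta$ and $Mw'\le nw+C\beta$. A conditional application of Lemma B.1 gives $\sup_{a\le w'}|\alpha(a)|\le C(\sqrt{Mw't}+t)\le C\beta$. The two exceptional events have total probability at most $8e^{-t}$. ∎

**Lemma B.3.** *Let $L(y)=\sum_{l=1}^M\max_jb_{lj}y_j$, where $b_{lj}\ge0$ and $\sum_lb_{lj}=1$, and let $n\ge4Mk$. Give a row the type $l\in[M]$ with probability $2k/n$ each, and the type $0$ otherwise. Draw $\omega$ uniformly from $[0,2]$. For type $l\ge1$, set $u_j=\omega/b_{lj}$ whenever this is at most $2$. Fill all other coordinates with independent uniform variables on $(2,n/k]$. Then each $u_j$ is uniform on $[0,n/k]$, the vector $X=-u$ has STDF $L$, and $\mu=L$ on $[0,2]^d$.*

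*Proof.* For $y\in[0,2]^d$, a row of type $l\ge1$ is covered exactly when $\omega\le\max_jb_{lj}y_j$. So the covering probability is $kL(y)/n$. The remaining marginal mass is uniform on $(2,n/k]$. ∎

The next lemma gives the stability needed in Step 4 of the proof of Theorem 4.1. The estimate (B.3) in its proof is a thin-layer form of the facet and ridge bounds of Nazarov and of Fang et al. (2023); thin layers are also used by Chernozhukov et al. (2026).

**Lemma B.4.** *Let $G\in\mathbb R^p$ be centered Gaussian with unit variances and $1-\rho_{qq'}^2\ge\gamma>0$ for $q\ne q'$. For $\Lambda\ge4$ put*
$$\Psi(z)=\mathbb P(G\le z),\qquad\Theta(z)=\Psi(z+6\Lambda^{-1}\mathbf 1)-\Psi(z-\Lambda^{-1}\mathbf 1)+p^2e^{-\Lambda^2/8}.$$
*For $0<\eta\le\gamma/\Lambda$ and $\|h\|_\infty\le1/\Lambda$,*
$$\sum_q\sup_{\|y\|_\infty\le\eta}\{\partial_q\Psi(z+y)-\partial_q\Psi(z)\}\le C\eta\Lambda^2\gamma^{-1}\Theta(z),\tag{B.1}$$
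$$\|\nabla\Psi(z+h)-\nabla\Psi(z)\|_1\le C\|h\|_\infty\Lambda^2\gamma^{-1}\Theta(z).\tag{B.2}$$

*Proof.* We prove (B.1) with the smaller quantity
$$\Theta_0(z)=\Psi(z+5\Lambda^{-1}\mathbf 1)-\Psi(z)+p^2e^{-\Lambda^2/8}.$$
Then (B.2) follows by cutting the segment into short pieces and applying this bound at both ends of each piece.

For fixed $q$, let $\xi_{q'}=G_{q'}-z_{q'}-\rho_{qq'}(G_q-z_q)$ for $q'\ne q$. These variables have variances at least $\gamma$. With $\phi$ the standard normal density and $\|y\|_\infty\le\eta$,
$$\partial_q\Psi(z)=\phi(z_q)\mathbb P(\max\xi\le0),\qquad\partial_q\Psi(z+y)\le\phi(z_q+y_q)\mathbb P(\max\xi\le2\eta).$$
The first formula is continuous in the correlations. By shrinking them slightly, we may assume that $G$ is nonsingular. Write $G_q=v_q\cdot Z$, with $Z$ standard normal and unit vectors $v_q$.

We first claim that, for $z'=z+t\mathbf 1$ with $0\le t\le4/\Lambda$,
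$$\Lambda\sum_q\partial_q\Psi(z')+\sum_{q\ne q'}(1-\rho_{qq'}^2)\partial_{qq'}\Psi(z')\le C\Lambda^2\Theta_0(z).\tag{B.3}$$
Each summand involving an index with $z'_q>\Lambda$ is at most $e^{-\Lambda^2/2}$. For the others, consider the polyhedron $\{x:v_q\cdot x\le z'_q\ \forall q\}$, with relatively open facets $F_q$ and ridges $F_{qq'}$. Form the sets
$$\{x+sv_q:x\in F_q\},\qquad\{x+sv_q+s'v_{q'}:x\in F_{qq'}\},\qquad0<s,s'<\frac1{2\Lambda}.$$
Sets belonging to different faces are disjoint, because $x$ is the nearest point of the polyhedron. They lie in the layer between the polyhedra for $z'$ and $z'+\Lambda^{-1}\mathbf 1$.

The Gaussian density at each displaced point is at least a constant times the density at $x$. The Gaussian surface measures of $F_q$ and $F_{qq'}$ are $\partial_q\Psi(z')$ and $(1-\rho_{qq'}^2)^{1/2}\partial_{qq'}\Psi(z')$. The Jacobian in $(s,s')$ is $(1-\rho_{qq'}^2)^{1/2}$. So the two sets have Gaussian measure at least $c\Lambda^{-1}\partial_q\Psi(z')$ and $c\Lambda^{-2}(1-\rho_{qq'}^2)\partial_{qq'}\Psi(z')$, respectively. Summing proves (B.3).

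If $|z_q|>\Lambda$, the $q$th term of (B.1) is at most $Cp\eta\gamma^{-1}e^{-\Lambda^2/8}$, since each $\xi_{q'}$ has density at most $\gamma^{-1/2}$. If $|z_q|\le\Lambda$, it is at most
$$C\eta\Lambda\,\partial_q\Psi(z)+C\phi(z_q)\mathbb P(0<\max\xi\le2\eta).$$
The first parts are summed by (B.3).

For the second parts, let $t^*=\max_{q'}\xi_{q'}/(1-\rho_{qq'})$, attained at $q^*$. Then
$$\phi(z_q+t)\,\mathbb P(t^*\in dt,\ q^*=q')=(1-\rho_{qq'})\,\partial_{qq'}\Psi(z+t\mathbf 1)\,dt.$$
On $\{0<\max\xi\le2\eta\}$ we have $0<t^*(1-\rho_{qq^*})\le2\eta$, and so $t^*\le4\eta/\gamma\le4/\Lambda$. In this range $\phi(z_q)\le C\phi(z_q+t)$. The second parts therefore sum to at most
$$C\int_0^{4\eta/\gamma}\sum_{q\ne q'}1\{t(1-\rho_{qq'})\le2\eta\}(1-\rho_{qq'})\,\partial_{qq'}\Psi(z+t\mathbf 1)\,dt.$$
For $t\le2\eta$, use $1-\rho\le2(1-\rho^2)/\gamma$. For $t>2\eta$, only positive correlations occur, and then $1-\rho\le1-\rho^2$. By (B.3), both portions are at most $C\eta\gamma^{-1}\Lambda^2\Theta_0(z)$. ∎

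We conclude with the two results quoted from the literature.

**Theorem B.5** (Chernozhukov et al., 2026, Theorem 1). *Let $S$ be a sum of independent centered vectors in $\mathbb R^p$, each bounded by $b$ in the maximum norm. Suppose that the coordinates of $S$ have unit variance, and let $G\sim\mathcal N_p(0,\operatorname{Var}S)$. Then*
$$d_K(S,G)\le Cb\log^{3/2}(ep)\sqrt{1+\log_+(1/b)}.$$

**Theorem B.6** (Nazarov; see Chernozhukov, Chetverikov and Kato, 2017). *If $G\in\mathbb R^p$ is centered Gaussian with unit variances, then for all $z\in\mathbb R^p$ and $a>0$,*
$$\mathbb P(G\le z+a\mathbf 1)-\mathbb P(G\le z)\le a(2+\sqrt{2\log p}).$$
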